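\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\hE}{\widehat E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title{Triple cocycles and the rigidity of JBW$^*$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every bounded $2$-cocycle on a real or complex JBW$^*$-triple is the coboundary of a bounded operator, and that approximate cocycles are close to coboundaries, with a constant independent of the triple. This is the Jordan triple form of the Kadison--Ringrose conjecture in degree two. It follows that a small perturbation of the product of a JBW$^*$-triple is isomorphic to the original product, and that a JB$^*$-triple close to a JBW$^*$-triple in the Banach--Mazur distance is isometric to it. We also obtain a distance estimate for local triple derivations.
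\end{abstract}

\maketitle

\section{Introduction}

A \emph{triple derivation} on a JB$^*$-triple $E$ is a linear map $T:E\to E$ for which the expression
\begin{equation}\label{d1}
dT(x,y,z)=\{Tx,y,z\}+\{x,Ty,z\}+\{x,y,Tz\}-T\{x,y,z\}
\end{equation}
vanishes identically. Derivations are the cocycles of degree one, and R.V. Kadison had the cohomology of operator algebras in view when he introduced local derivations \cite{Kad}. In degree one, the results of Kadison and B.E. Johnson \cite{Jo01} have been carried over to triples. Triple derivations are continuous \cite{BF}. A linear map which agrees at each point with some triple derivation is itself a triple derivation, as M. Mackey proved for bounded maps on JBW$^*$-triples \cite{Mac}, and M. Burgos, F.J. Fern\'andez-Polo and A.M. Peralta proved in general \cite{BFP}.\smallskip

Cocycles of degree two describe the deformations of the product. For von Neumann algebras, the vanishing of the higher Hochschild cohomology was conjectured by Kadison and J.R. Ringrose, and has been proved in a recent preprint of OpenAI \cite{O}. Much less is known for triples. B. Russo proposed a continuous cohomology theory for JB$^*$-triples in \cite{Ru}, and C.-H. Chu and Russo constructed one through Lie algebras, with first results for von Neumann algebras \cite{CR}. In finite dimensions, vanishing in degree two is the Wedderburn principal theorem for Jordan pairs \cite{KuRo}. A. Dosi proved stability theorems for Banach Jordan algebras under the assumption that their cohomology vanishes \cite{Do}.\smallskip

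Let $C^2(E)$ be the space of bounded maps $E^3\to E$ which are symmetric and bilinear in the outer variables and conjugate linear in the middle one. Its elements are called \emph{cochains}, and the triple product $m$ is one of them. For a cochain $\mu$ put
\begin{align*}
\mathcal J(\mu)(a,b,x,y,z)={}&\mu(a,b,\mu(x,y,z))-\mu(\mu(a,b,x),y,z)\\
&+\mu(x,\mu(b,a,y),z)-\mu(x,y,\mu(a,b,z)).
\end{align*}
The Jordan identity reads $\mathcal J(m)=0$. Let $df$ be the derivative of the quadratic map $\mathcal J$ at $m$ in the direction $f$, so that
\begin{equation}\label{d2}
\mathcal J(m+f)=df+\mathcal J(f).
\end{equation}
We call $f$ a \emph{cocycle} if $df=0$, and a \emph{coboundary} if $f=dT$ for a bounded linear operator $T$ on $E$. Coboundaries are cocycles. Three questions arise.

\begin{problem}\label{p1}
Is every cocycle on a JBW$^*$-triple a coboundary?
\end{problem}

\begin{problem}\label{p2}
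Is every Jordan triple product which is close enough to the product of a JBW$^*$-triple isomorphic to it?
\end{problem}

\begin{problem}\label{p3}
Are two JBW$^*$-triples isometric when their Banach--Mazur distance is close enough to $1$?
\end{problem}

The model for Problem \ref{p3} is the Amir--Cambern theorem for spaces of continuous functions. \'E. Ricard and J. Roydor proved a completely bounded version for von Neumann algebras \cite{RR}. Roydor \cite{Roy} treated the ordinary distance between von Neumann algebras under cohomological hypotheses, which \cite{O} now supplies.\smallskip

We answer the three problems affirmatively. The main result, Theorem \ref{main}, provides an absolute constant $K$ with the following property. For every JBW$^*$-triple $W$ and every $f\in C^2(W)$ there is a bounded linear operator $T$ on $W$ such that
\begin{equation}\label{star}
\|T\|\le K\|f\|\qquad\hbox{and}\qquad\|f-dT\|\le K\|df\|.
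\end{equation}
Section 2 contains the proof, together with the versions for real triples and for Jordan algebras. In Section 3 we solve Problems \ref{p2} and \ref{p3}, deduce a rigidity theorem for bounded symmetric domains, and return to local triple derivations.\smallskip

The associative theorem does not yield \eqref{star} directly. A triple cocycle comes with no associative cocycle attached, the spin and exceptional factors need other methods, and the constants must not depend on dimensions. Moreover, a right ideal $eM$ may have infinite multiplicity over $eMe$, and this leads to a problem about Hilbert modules.

Several of our tools have well known sources. Averaging over amenable groups comes from \cite{JKR}, and the use of coordinates to split Jordan extensions from \cite{Jac}. Projections onto module maps were introduced in \cite{CS}. The passage from cohomology to rigidity follows \cite{Jo77,RT}. For summands of type II$_1$ we depend on two theorems from the preprint \cite{O}, stated as Theorem \ref{OA} below. For all other summands, published results suffice.

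\subsection{Preliminaries}

A JB$^*$-triple is a complex Banach space $E$ with a product $m\in C^2(E)$ such that $\mathcal J(m)=0$, each operator $L(a,a)$ is hermitian with non-negative spectrum, and $\|\{a,a,a\}\|=\|a\|^3$. Here $L(a,b)x=\{a,b,x\}$, and we also write $Q(a)x=\{a,x,a\}$. The product is contractive \cite{FR}. A linear bijection between JB$^*$-triples is an isometry exactly when it preserves the product \cite{Ka}. Ultraproducts of JB$^*$-triples are JB$^*$-triples \cite{Di}. A JBW$^*$-triple is a JB$^*$-triple with a predual. The predual is unique and the product is separately weak$^*$ continuous \cite{BT}.\smallskip

The facts in this paragraph are algebraic and hold in any Jordan triple \cite{Lo1}. The maps $\delta(a,b)=L(a,b)-L(b,a)$ are triple derivations. If $e=\{e,e,e\}$ is a tripotent, then $E$ is the direct sum of the eigenspaces $E_j(e)$ of $L(e,e)$ for the eigenvalues $j/2$, $j=0,1,2$. The projections $P_j(e)$ onto them are polynomials in $L(e,e)$. The Peirce rules state that $\{E_i,E_j,E_l\}\subseteq E_{i-j+l}$ and $L(E_2,E_0)=L(E_0,E_2)=0$, where $E_n=0$ for $n\notin\{0,1,2\}$. The space $E_2(e)$ is a Jordan $*$-algebra with $x\circ y=\{x,e,y\}$ and $x^*=Q(e)x$, and its triple product is $(x\circ y^*)\circ z+(z\circ y^*)\circ x-(x\circ z)\circ y^*$. Computing $[L(x,y),L(e,e)]$ in two ways with the Jordan identity gives
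\begin{equation}\label{peirce}
\tfrac{j-i}2\,L(x,y)=L(\{x,y,e\},e)-L(e,\{y,x,e\})\qquad(x\in E_i(e),\ y\in E_j(e)).
\end{equation}

A tripotent $e$ is \emph{complete} if $E_0(e)=0$. Every JBW$^*$-triple has one. By polarization, every cochain satisfies
\begin{equation}\label{polar}
\|f\|\le 14\sup_{\|x\|\le1}\|f(x,x,x)\|.
\end{equation}
An \emph{involution} of a von Neumann algebra will mean a complex linear $*$-anti\-auto\-morphism of period two.

\begin{theorem}[\cite{Ho,HN}]\label{structure}
Every JBW$^*$-triple is an $\ell_\infty$-sum of triples of the following kinds:
\begin{enumerate}[$(a)$]
\item $A\overline\otimes C$, where $A$ is a commutative von Neumann algebra and $C$ is a Cartan factor;
\item $eM$, where $e$ is a projection in a von Neumann algebra $M$;
\item $H(N,\beta)=\{x\in N:\beta(x)=x\}$, where $\beta$ is an involution of a von Neumann algebra $N$, and the JBW$^*$-algebra $H(N,\beta)$ has no part of type I.
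\end{enumerate}
\end{theorem}

The Cartan factors are the spaces $B(H,H')$, the spaces of symmetric and of antisymmetric operators on a Hilbert space, the spin factors, and two exceptional factors of finite dimension.

\begin{theorem}[\cite{O}]\label{OA}\
\begin{enumerate}[$(a)$]
\item For $n\ge2$, every bounded Hochschild $n$-cocycle from a von Neumann algebra into itself is the coboundary of a bounded cochain.
\item Let $B$ be a von Neumann algebra of type II$_1$, with separable predual and a faithful normal tracial state. There is a countably supported probability measure $\nu$ on its unitary group with the following property. If $\Lambda:B\to B$ is bounded, linear and $\|\cdot\|_2$-continuous on bounded sets, and $\Lambda(b)=\sum_u\nu(u)u^*\Lambda(ub)$ for all $b$, then $\Lambda(b)=b\Lambda(1)$ for all $b$.
\end{enumerate}
\end{theorem}

Part $(b)$ is the Liouville theorem of \cite[Sections 2 and 3]{O}. It is stated there for right multiplications and a symmetric measure, and we have applied it to $b\mapsto\Lambda(b^*)^*$. Part $(a)$ is classical for algebras with no summand of type II$_1$ \cite{KR,CES}.\smallskip

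Finally, the space $X=eM(1-e)$ is a self-dual Hilbert module over $N=eMe$ (see \cite[\S8.5]{BLM}). That is, every bounded left $N$-module map $X\to N$ has the form $x\mapsto xy^*$ for a unique $y\in X$, of the same norm. Means of bounded functions with values in a dual space are always taken in the weak$^*$ sense.

\section{Cocycles on JBW$^*$-triples are coboundaries}

A class of JBW$^*$-triples will be called \emph{uniformly acyclic} if \eqref{star} holds, with one constant $K$, for all its members and all their cochains. A finite union of such classes is again uniformly acyclic. We shall prove this property for four classes, whose $\ell_\infty$-sums exhaust the JBW$^*$-triples. Ultraproducts let us handle approximate cocycles by exact algebra.\smallskip

Fix a free ultrafilter $\U$ on $\mathbb N$, and let $E=(W_k)_\U$ be an ultraproduct of JBW$^*$-triples. A multilinear map between ultraproducts, with conjugate linear variables allowed, is \emph{internal} if it is induced by a bounded sequence of maps between the factors. Its norm is the limit of their norms along $\U$. Sums and compositions of internal maps are internal, and so are the maps obtained by fixing a variable.

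We write $o(1)$ for a quantity tending to $0$ along $\U$. If an identity between internal maps holds for all values of its variables and parameters, then it holds in $W_k$ up to $o(1)$, uniformly on unit balls. To see this, choose in each coordinate values at which the error is nearly largest.

\begin{lemma}\label{criterion}
A class $\mathcal C$ is uniformly acyclic if, and only if, every internal cocycle on an ultraproduct $(W_k)_\U$ of members of $\mathcal C$ equals $dT$ for an internal operator $T$.
\end{lemma}

\begin{proof}
For necessity, apply \eqref{star} in each coordinate. For sufficiency, we claim that some $n$ has the following property. Whenever $W\in\mathcal C$, $f\in C^2(W)$ and $\|df\|\le\|f\|/n$, there is $T$ with $\|T\|\le n\|f\|$ and $\|f-dT\|\le\|f\|/2$. Otherwise, counterexamples of norm one for $n=1,2,\dots$ would define an internal cocycle with no internal primitive.

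Given $f$, replace it by $f-dT$ repeatedly, for as long as the claim applies. This does not change $df$, and each step at least halves the norm. The sum of the operators used satisfies \eqref{star} with $K=2n$.
\end{proof}

Given a cocycle $f$ on $E$, let $\hE=E\oplus\eps E$, where $\eps$ is a real scalar with $\eps^2=0$, and give it the product $m+\eps f$. By \eqref{d2}, $\hE$ is a Jordan triple. If the inclusion $E\to\hE$ is replaced by the splitting $I+\eps T$, then $f$ is replaced by $f+dT$. When $T$ is internal we call this an \emph{internal change of splitting}. Our task is to reach $f=0$ by such changes.

\begin{lemma}\label{tripotent}
Let $f$ be a cocycle on $E$, let $e\in E$ be a tripotent, and put $v=f(e,e,e)$ and $w=P_0(e)v-\frac12P_2(e)v$.
\begin{enumerate}[$(a)$]
\item $e+\eps w$ is a tripotent in $\hE$.
\item If $f$ is internal, an internal change of splitting gives $f(e,e,\cdot)=f(e,\cdot,e)=0$.
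\end{enumerate}
\end{lemma}

\begin{proof}
We have $0=df(e,e,e,e,e)=Q(e)v-L(e,e)v$. Hence $P_1(e)v=0$ and $Q(e)v=P_2(e)v$. It follows that $v+2L(e,e)w+Q(e)w=w$, which is $(a)$.

For $(b)$ we may assume $e\ne0$. Take an internal functional $\varphi$ with $\varphi(e)=1$. The change given by $T=\varphi(\cdot)w$ makes $e$ a tripotent of $\hE$. Let $\widehat P_j$ and $\widehat Q$ be its Peirce projections and quadratic operator there. The splitting $\sum_j\widehat P_jP_j(e)$ fixes $e$ and intertwines the two operators $L(e,e)$, so it gives $f(e,e,\cdot)=0$. Now $\widehat Q$ vanishes on $E_0(e)+E_1(e)$ and has period two on $E_2(e)\oplus\eps E_2(e)$. The splitting which equals $\frac12(I+\widehat QQ(e))$ on $E_2(e)$, and $I$ on the other Peirce spaces, also intertwines $Q(e)$ and $\widehat Q$.
\end{proof}

Let $Z$ be a commutative von Neumann algebra, and let the JBW$^*$-triple $W$ be a unital Banach $Z$-module, with $Z$ acting by weak$^*$ continuous operators. A cochain $f$ is \emph{$Z$-linear} if $cf(x,y,z)=f(cx,y,z)=f(x,c^*y,z)$ for all $c\in Z$. We say that $Z$ \emph{acts centrally} if $m$ is $Z$-linear.

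\begin{lemma}\label{central}
Suppose that $Z_k$ acts centrally on $W_k$ for every $k$. After an internal change of splitting, any internal cocycle $f$ on $E$ is induced by $Z_k$-linear cochains $f_k$.
\end{lemma}

\begin{proof}
Fix complete tripotents $e_k\in W_k$, and put $e=(e_k)$. Let $p=(p_k)$ be a sequence of projections $p_k\in Z_k$. We first lift the decomposition $E=pE\oplus(1-p)E$.

Let $u\in\hE$ be the lift of $pe$ given by Lemma \ref{tripotent}$(a)$. The subtriple $\hE_0(u)$ is an extension of $(1-p)E$ of the same kind as $\hE$, so it contains a tripotent $v$ lifting $(1-p)e$. The operator $L(v,v)$ is diagonalizable and preserves the Peirce spaces of $u$. Modulo $\eps$, it is zero on $\hE_2(u)+\hE_1(u)$ and invertible on $\hE_0(u)$. Therefore
\[
\hE_0(v)=\hE_2(u)+\hE_1(u),\qquad \hE_0(u)=\hE_2(v)+\hE_1(v).
\]
We claim that $L(x,y)=0$ for $x\in\hE_0(v)$ and $y\in\hE_0(u)$. For $y\in\hE_2(v)$ this is a Peirce rule. If $y\in\hE_1(v)$, then $\{y,x,v\}=0$. Also $\{x,y,v\}$ lies both in $\hE_1(v)$ and in $\hE_2(u)+\hE_1(u)$, so it is zero. The claim now follows from \eqref{peirce}. By symmetry $L(y,x)=0$. Thus $\hE_0(v)$ and $\hE_0(u)$ are complementary ideals.

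Put $s=2p-1$ and $\widehat s=I-2P_0(u)=s+\eps D(s)$. Then $\widehat s^{\,2}=I$, and
\[
\widehat s\{x,y,z\}=\{\widehat sx,y,z\}=\{x,\widehat sy,z\}\quad\hbox{in }\hE.
\]
The explicit formula for $u$ shows that $D(s)$ is induced by operators $D_k(s_k)$, where $D_k$ is a function on the group of symmetries of $Z_k$, bounded by an absolute multiple of $\|f_k\|$.

For two such sequences $s,t$ we have $\widehat s\,\widehat t\{x,y,z\}=\{\widehat tx,y,\widehat sz\}=\widehat t\,\widehat s\{x,y,z\}$. The products span $\hE$, because a lift $\widehat e$ of $e$ has $L(\widehat e,\widehat e)$ invertible. So all the operators $\widehat s$ commute. Two commuting operators of period two which agree modulo $\eps$ are equal. Hence $\widehat{st}=\widehat s\,\widehat t$, that is, $D(st)=D(s)t+sD(t)$.

Let $T_k$ be an invariant mean of $D_k(t)t$ over the abelian group of symmetries of $Z_k$, and let $T=(T_k)$. Invariance gives $T=D(s)s+sTs$, which says that $\widehat s(I+\eps T)=(I+\eps T)s$. After this change of splitting, $f$ commutes with every $s$ in each variable.

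Each self-adjoint contraction in $Z_k$ has the form $\sum_{n\ge1}2^{-n}s_n$ with symmetries $s_n$. Hence $a^*bc^*f_k(ax,by,cz)=f_k(x,y,z)+o(1)$, uniformly for unitaries $a,b,c\in Z_k$ and contractions $x,y,z$. Take an invariant mean of the left side over $(a,b,c)$, and symmetrize in $x$ and $z$. The resulting cochains are $Z_k$-linear and induce $f$.
\end{proof}

\begin{corollary}\label{sums}
Let $\mathcal C$ be uniformly acyclic. Then so is the class of $\ell_\infty$-sums of members of $\mathcal C$. If the members of $\mathcal C$ have finite dimension, so is the class of triples $A\otimes C$, where $C\in\mathcal C$ and $A$ is a commutative von Neumann algebra.
\end{corollary}

\begin{proof}
We use Lemmas \ref{criterion} and \ref{central}. On a sum indexed by $I$, an $\ell_\infty(I)$-linear cochain is diagonal, and we apply \eqref{star} to each summand.

On $A\otimes C=C(\Omega,C)$, an $A$-linear cochain $f_k$ is a continuous function from $\Omega$ to $C^2(C)$. Its values $g$ satisfy $\|g\|\le\|f_k\|$ and $\|dg\|\le\|df_k\|$. Partition $\Omega$ into finitely many clopen sets on which this function oscillates by less than $1/k$, and apply \eqref{star} at one point of each set.
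\end{proof}

Suppose that the $W_k$ are JBW$^*$-algebras, and that $f(1,1,\cdot)=f(1,\cdot,1)=0$. Then $\hE=\hE_2(1)$ is a Jordan $*$-algebra with unit $1$, with the involution of $E$, and with product $x\circ y+\eps F(x,y)$, where $F(x,y)=f(x,1,y)$. Write
\[
\partial^\circ T(x,y)=Tx\circ y+x\circ Ty-T(x\circ y).
\]

\begin{lemma}\label{unital}
In this situation, if $F=\partial^\circ T$ with $T$ internal, then $f$ has an internal primitive.
\end{lemma}

\begin{proof}
Since $F(x^*,y^*)=F(x,y)^*$, we can replace $T$ by $x\mapsto\frac12(Tx+T(x^*)^*)$. Then $I-\eps T:E\to\hE$ is a Jordan $*$-homomorphism, hence a triple homomorphism. This means that $f=dT$.
\end{proof}

\subsection{Matrix factors, spin factors and hermitian triples}

\begin{proposition}\label{finite}
The class formed by the spaces of square, symmetric and antisymmetric matrices of all finite sizes, and by the two exceptional factors, is uniformly acyclic.
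\end{proposition}

\begin{proof}
Let $C$ belong to the class, and let $G$ be the identity component of its automorphism group. This compact group is transitive on minimal tripotents, and its Lie algebra is spanned by the operators $iL(e,e)$ with $e$ a tripotent \cite{Lo2}. Call an automorphism \emph{elementary} if it equals $\exp(i\sum_jt_jL(e_j,e_j))$, with $t_j$ real and $e_j$ mutually orthogonal tripotents. By periodicity we may take $|t_j|\le2\pi$. The automorphism is then $\exp\delta(a,b)$, where $a=\frac i2\sum t_je_j$ and $b=\sum e_j$, so that $\|a\|\|b\|\le\pi$.

\emph{Step 1. Each $g\in G$ is a product of at most $r$ elementary automorphisms, with $r$ independent of $C$.} For any one factor such an $r$ exists, by the inverse function theorem and compactness. This disposes of the exceptional factors and of matrices of size at most $4$.

Otherwise $G$ consists of the maps $x\mapsto uxv$ on square matrices, and of the maps $x\mapsto uxu^t$ on symmetric or antisymmetric matrices, with $u,v$ unitary. After conjugation in $G$ we may assume that $u$ and $v$ are diagonal. The Lie algebra of this torus is spanned by the operators $iL(e,e)$ with $e$ in the following list, where $E_{jl}$ are the matrix units and $F_{jl}=E_{jl}-E_{lj}$:
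\begin{itemize}
\item the $E_{jj}$ and the $E_{j,j+1}$, for square matrices;
\item the $E_{jj}$, for symmetric matrices;
\item the $F_{j,j+1}$ and $F_{13}$, for antisymmetric matrices.
\end{itemize}
Each list is a union of at most three orthogonal families, which proves Step 1.

\emph{Step 2. Averaging.} Let $G$ act on cochains by $(g\cdot f)(x,y,z)=gf(g^{-1}x,g^{-1}y,g^{-1}z)$. For $D=\delta(a,b)$, let $D\cdot f$ be the derivative of $e^{tD}\cdot f$ at $t=0$, and put $S=f(a,b,\cdot)-f(b,a,\cdot)$. The definition of $df$ gives
\[
df(a,b,\cdot,\cdot,\cdot)-df(b,a,\cdot,\cdot,\cdot)=D\cdot f-dS.
\]
The action of $G$ is isometric and commutes with $d$. Integrating along $e^{tD}$ and using Step 1, we see that each $g\cdot f-f$ belongs to the compact convex set
\[
\{dT+R:\ \|T\|\le2\pi r\|f\|,\ \|R\|\le2\pi r\|df\|\}.
\]
The same is true of its Haar average. Averaging increases neither $\|f\|$ nor $\|df\|$, so it suffices to treat a $G$-invariant $f$.

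\emph{Step 3. Invariant cochains.} Write an element of the unit ball as $x=\sum\lambda_je_j$, with $0\le\lambda_j\le1$ and orthogonal minimal tripotents $e_j$. The automorphism $\exp(2i\sum t_jL(e_j,e_j))$ acts on the joint Peirce space $C_{jl}$ by $e^{i(t_j+t_l)}$, where $t_0=0$. It multiplies $f(e_h,e_j,e_l)$ by $e^{2i(t_h-t_j+t_l)}$. Hence this element vanishes unless $j\in\{h,l\}$, and
\[
f(e_l,e_l,e_l)=\alpha e_l,\qquad f(e_j,e_j,e_l)=\beta_{jl}e_l\quad(j\ne l).
\]
By transitivity, $\alpha$ is the same for all minimal tripotents. Let $u=\sum_{j\in I}e_j$, where $l\notin I$. Direct substitution gives
\[
df(e_l,e_l,e_l,e_l,e_l)=(\bar\alpha-\alpha)e_l,\qquad
df(e_l,u,u,u,u)=\Big(\sum_{j\in I}\beta_{jl}\Big)e_l.
\]
Thus $|\operatorname{Im}\alpha|\le\frac12\|df\|$ and, by convexity, $|\sum_{j\ne l}\lambda_j^2\beta_{jl}|\le\|df\|$. Since
\[
f(x,x,x)=\alpha\{x,x,x\}+2\sum_l\Big(\sum_{j\ne l}\lambda_j^2\beta_{jl}\Big)\lambda_le_l,
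\]
\eqref{polar} yields $\|f-(\operatorname{Re}\alpha)m\|\le35\|df\|$. Finally, $m=d(\frac12I)$ and $|\alpha|\le\|f\|$.
\end{proof}

\begin{proposition}\label{spin}
The class of triples $A\overline\otimes V$, where $A$ is a commutative von Neumann algebra and $V$ is a spin factor, is uniformly acyclic.
\end{proposition}

\begin{proof}
Let $V$ be generated by a spin system $(s_j)$ with at least two elements. Then $A\overline\otimes V$ is the JBW$^*$-algebra $A1\oplus X$, where $X$ is the self-dual Hilbert $A$-module of sums $\sum a_js_j$ with $\sum|a_j|^2$ bounded. On $X$ the triple norm and the module norm are equivalent, with absolute constants. For $x,y\in X$ we have $x\circ y=(x|y)1$, where $(\sum a_js_j|\sum b_js_j)=\sum a_jb_j$.

Consider an ultraproduct $E=A1\oplus X$ of such algebras $A_k1\oplus X_k$, and an internal cocycle $f$ on it. By Lemma \ref{central} we may assume that $f_k$ is $A_k$-linear. Apply Lemma \ref{tripotent}$(b)$ with $e=1$, using the projection onto $A1$ in place of the functional $\varphi$. All the changes of splitting are then $A_k$-linear. Thus $F$ is induced by $A_k$-bilinear maps, and $F(A1,E)=0$.

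For $x,y\in X$ write $F(x,y)=b(x,y)1+R(x,y)$ with $R(x,y)\in X$, and put $R(x)=R(x,x)$. In $\hE$, multiplication by $x$ commutes with multiplication by its square $(x|x)1+\eps F(x,x)$. Hence the multiplications by $x$ and by $R(x)$ commute in $E$, that is,
\begin{equation}\label{spin1}
(x|y)R(x)=(R(x)|y)x\qquad(x,y\in X).
\end{equation}
Choose $s,t\in X$ with $(s|s)=(t|t)=1$ and $(s|t)=0$. In \eqref{spin1}, take $y=s$ and replace $x$ by $s+\lambda x$. The coefficients of $1$, $\lambda$ and $\lambda^2$ give
\[
R(x)=\ell(x)x+n(x)s,\qquad\ell(x)=2(R(s,x)|s)-(R(s)|s)(x|s),
\]
where $n$ is an $A$-valued quadratic map. Substitute this in \eqref{spin1} with $y=s$, and pair with $t$. We get $n(x)(x|t)=0$ for all $x$. Hence $n(t+\lambda x)=0$ for small $\lambda$, and so $n=0$.

By self-duality in each coordinate, $b(x,y)=(Sx|y)$ for an internal $A$-linear operator $S$ on $X$. Define $T=0$ on $A1$ and $Tx=\frac12(\ell(x)1+Sx)$ on $X$. Then $F=\partial^\circ T$, and Lemmas \ref{unital} and \ref{criterion} apply.
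\end{proof}

Given an algebra $D$ with an involution $a\mapsto\bar a$, let $H_4(D)$ be the Jordan algebra of matrices $(a_{ij})\in M_4(D)$ with $a_{ji}=\bar a_{ij}$. Write $a[ij]=aE_{ij}+\bar aE_{ji}$. We shall use Jacobson's coordinatization theorem \cite[Chapter III]{Jac}. Suppose that a unital Jordan algebra has orthogonal idempotents $p_1,\dots,p_4$ with sum $1$, and elements $u_j$ $(j=2,3,4)$ in the Peirce spaces of index $(1,j)$ with $u_j^2=p_1+p_j$. Then it is isomorphic to $H_4(\mathfrak D)$ for a unital associative algebra $\mathfrak D$ with involution, in such a way that $p_j$ corresponds to $E_{jj}$ and $u_j$ to $1[1j]$.

\begin{proposition}\label{hermitian}
The class of triples $H_4(D)$, where $D$ is a von Neumann algebra with an involution, is uniformly acyclic.
\end{proposition}

\begin{proof}
An ultraproduct of such triples is $E=H_4(D)$ with $D=(D_k)_\U$. Let $\partial$ denote the Hochschild differential.

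\emph{Step 1. An internal Hochschild $2$-cocycle $c=(c_k)$ on $D$ has an internal primitive.} Put $\gamma_k=\|\partial c_k\|=o(1)$. The maps $\partial c_k/\gamma_k$, read as $0$ if $\gamma_k=0$, form a bounded $3$-cocycle on the $\ell_\infty$-sum of the $D_k$. Take a primitive by Theorem \ref{OA}$(a)$ and compress it to the summands. This gives a bounded sequence $(b_k)$ with $\partial(c_k-\gamma_kb_k)=0$. The same argument in degree two gives a bounded sequence $(t_k)$ with $c_k-\gamma_kb_k=\partial t_k$. Thus $c=\partial t$ for $t=(t_k)$.

\emph{Step 2. Coordinates in $\hE$.} Let $f$ be an internal cocycle on $E$, normalized by Lemma \ref{tripotent}$(b)$ with $e=1$, and regard $\hE$ as a Jordan algebra. The $E_{jj}$ lift to orthogonal idempotents $p_j$ with sum $1$: lift them in turn with the polynomial $3x^2-2x^3$, each in the Peirce $0$-space of those already lifted. Lift $1[1j]$ to an element $u$ of the Peirce space of index $(1,j)$. Then $u_j=\frac12(3u-u^3)$ is another such lift, and $u_j^2=p_1+p_j$. We obtain an isomorphism $\Theta:H_4(\mathfrak D)\to\hE$.

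For distinct $i,j,l$ we have
\[
2a[ij]\circ b[jl]=(ab)[il],\qquad a[ij]\circ1[ij]=\tfrac12(a[ii]+a[jj]).
\]
Therefore the maps
\begin{equation}\label{coord}
a[12]\mapsto a[ij],\qquad a[12]\mapsto\bar a[12],\qquad(a[12],b[12])\mapsto(ab)[12]
\end{equation}
are given by Jordan polynomials in their arguments and in the elements $E_{jj}$ and $1[1j]$. The polynomials are the same for every coordinate algebra. This has two consequences. First, $\Theta$ followed by reduction modulo $\eps$ is the entrywise application of a homomorphism $\varpi:\mathfrak D\to D$ preserving the involutions. Second, multiplication by $\eps$ on $\Theta(\mathfrak D[12])$ makes $\mathfrak D$ an algebra with involution over $\mathbb C[\eps]$, and $\ker\varpi=\eps\mathfrak D$.

\emph{Step 3. Splitting.} Let $\widehat P$ be the Peirce projection of $\hE$ onto $\Theta(\mathfrak D[12])$. Define $\sigma':D\to\mathfrak D$ by $\Theta(\sigma'(a)[12])=\widehat P(a[12])$, and put $\sigma(a)=\frac12(\sigma'(a)+\overline{\sigma'(\bar a)})$. Then $\sigma$ is a linear section of $\varpi$ which preserves the involutions, and $\eps\sigma$ is a bijection onto $\ker\varpi$. Define $c$ by
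\[
\sigma(a)\sigma(b)=\sigma(ab)+\eps\sigma(c(a,b)).
\]
By associativity, $c$ is a Hochschild cocycle, and $\overline{c(a,b)}=c(\bar b,\bar a)$. The product of $\hE$ is internal, so the description of \eqref{coord} shows that $c$ is internal.

By Step 1, $c=\partial t$ with $t$ internal. Replacing $t$ by $a\mapsto\frac12(t(a)+\overline{t(\bar a)})$, we may assume that $t$ preserves the involution. Now $\sigma-\eps\sigma t$ is a homomorphism $D\to\mathfrak D$ preserving the involutions. Apply it entrywise and compose with $\Theta$. The result is a Jordan homomorphism $I-\eps T:E\to\hE$, and $T$ is internal, again by \eqref{coord}. Hence $F=\partial^\circ T$, and Lemmas \ref{unital} and \ref{criterion} apply.
\end{proof}

This class contains the von Neumann algebras $M_4(B)$: take $D=B\oplus B^{op}$ with the exchange involution.

\subsection{Right ideals of von Neumann algebras}

Call a von Neumann algebra $N$ \emph{basic} if it is of one of the following kinds:
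\begin{enumerate}[(I)]
\item $M_n(A)$, with $A$ commutative;
\item of type II$_1$, with a faithful normal tracial state;
\item properly infinite.
\end{enumerate}
Every von Neumann algebra is an $\ell_\infty$-sum of basic ones. Algebras of kinds (II) and (III) have the form $M_4(B)$. So the basic algebras form a uniformly acyclic class, by Corollary \ref{sums} and Propositions \ref{finite} and \ref{hermitian}.

Let $e$ be a projection in a von Neumann algebra $M$, and put $N=eMe$ and $X=eM(1-e)$. For $\varphi$ in the space $B(X,N)$ of bounded linear maps, set
\[
\df(\varphi)=\sup\{\|\varphi(ax)-a\varphi(x)\|:\ a\in N,\ x\in X,\ \|a\|,\|x\|\le1\}.
\]

\begin{lemma}\label{module}
If $N$ is basic, there is a linear contraction $P$ from $B(X,N)$ into the space of left $N$-module maps such that
\[
\|\varphi-P\varphi\|\le\df(\varphi)\qquad\hbox{and}\qquad P(\varphi(\cdot)c)=(P\varphi)(\cdot)c\quad(c\in N).
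\]
\end{lemma}

\begin{proof}
In each case $P$ is built from pointwise weak$^*$ limits, along fixed ultrafilters or means, of linear contractions which commute with right multiplication. Only the module property and the inequality need checking.

(I) The unitaries of $A$ and a finite irreducible group of unitary matrices generate an amenable group which spans $N$. Let $P\varphi(x)$ be an invariant mean of $u^*\varphi(ux)$ over this group.

(III) Given a finite set $\Phi=\{x_1,\dots,x_n\}\subset X$, choose isometries $v_j\in N$ with orthogonal ranges. Let $x_\Phi\in X$ be the partial isometry in the polar decomposition of $\sum v_jx_j$. Its initial projection is the support of $\sum x_j^*x_j$, so $x=(xx_\Phi^*)x_\Phi$ for $x\in\Phi$. Put $P\varphi(x)=\lim_\Phi xx_\Phi^*\varphi(x_\Phi)$, along an ultrafilter refining the order of finite sets. This is a module map, and $\|\varphi(x)-xx_\Phi^*\varphi(x_\Phi)\|\le\df(\varphi)\|x\|$ whenever $x\in\Phi$.

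(II) Let $\tau$ be the trace, and let $z\in N^{**}$ be the central projection with $N_*=zN^*$. Choose a net of contractions $a_i\in N$ converging weak$^*$ to $z$. Then $a_i\to1$ weak$^*$ in $N$. Put $\varphi_0(x)=\lim_i\varphi(a_ix)$. For each $x$ the map $b\mapsto\varphi_0(bx)$ is normal. It is therefore $\|\cdot\|_2$-continuous on bounded sets, since on such sets the Mackey and strong$^*$ topologies agree \cite{Ak}. For a unitary $u\in N$,
\[
u^*\varphi_0(ux)-\varphi(x)=\lim_iu^*\big(\varphi(a_iux)-a_iu\varphi(x)\big),
\]
and this has norm at most $\df(\varphi)\|x\|$. The same bound holds for all the averages formed below.

The unital von Neumann subalgebras $B\subseteq N$ of type II$_1$ with separable predual form a directed set with union $N$. Indeed, $N$ contains a unital hyperfinite II$_1$ factor, to which we can adjoin any countable set. For such a $B$, let $\nu$ be given by Theorem \ref{OA}$(b)$, and let $\mathbb E_B$ be the trace preserving expectation onto $B$. Put $(M_B\psi)(x)=\sum_u\nu(u)u^*\psi(ux)$, and let
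\[
\varphi_B=\lim_{n\to\U}\frac1n\sum_{j=1}^nM_B^j\varphi_0 .
\]
Then $M_B\varphi_B=\varphi_B$. Fix $x\in X$ and put $\Lambda(b)=\mathbb E_B\varphi_B(bx)$ for $b\in B$. A modulus of $\|\cdot\|_2$-continuity of $b\mapsto\varphi_0(bx)$ on a ball is also a modulus for each map $b\mapsto u^*\varphi_0(ubx)$. It passes to convex combinations and weak$^*$ limits, and hence to $\Lambda$. Theorem \ref{OA}$(b)$ now gives $\Lambda(b)=b\Lambda(1)$. In other words,
\[
\tau(c\,\varphi_B(bx))=\tau(cb\,\varphi_B(x))\qquad(b,c\in B).
\]
So $P\varphi=\lim_B\varphi_B$, along an ultrafilter refining the order, is a module map.
\end{proof}

The combination of Ces\`aro means with the Liouville theorem in case (II) follows its use for Hochschild cocycles in \cite{O}.

\begin{proposition}\label{rect}
The class of triples $eM$ with $eMe$ basic is uniformly acyclic.
\end{proposition}

\begin{proof}
Write an ultraproduct of such triples as $E=N\oplus X$, where $N=(N_k)_\U$ and $X=(X_k)_\U$. The unit $e$ of $N$ is a complete tripotent, with $E_2(e)=N$ and $E_1(e)=X$. Let $f$ be an internal cocycle, normalized by Lemma \ref{tripotent}$(b)$. The Peirce spaces of $e$ in $\hE$ are then $\widehat N=N\oplus\eps N$ and $\widehat X=X\oplus\eps X$.

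In particular $f$ restricts to an internal cocycle on $N$. Since basic algebras form a uniformly acyclic class, this restriction is $dT_0$ with $T_0$ internal. Extend $T_0$ by $0$ on $X$. From $dT_0(e,e,e)=0$ we get $(T_0e)^*=-T_0e$, so subtracting $dT_0$ preserves the normalization. We may thus assume that $f$ vanishes on $N^3$.

\emph{Step 1. The remaining data.} For $a\in\widehat N$ and $x,y\in\widehat X$ put $\rho(a)x=2\{a,e,x\}$ and $\Psi(x,y)=2\{x,y,e\}$, with products taken in $\hE$. On $N$ and $X$ we can write
\[
\rho(a)x=ax+\eps g(a)x,\qquad\Psi(x,y)=xy^*+\eps h(x,y),
\]
where $g$ and $h$ are internal. Formula \eqref{peirce} gives $L(a,e)=L(e,a^*)$, $L(x,a)=L(\rho(a^*)x,e)$ and $L(a,y)=L(e,\rho(a^*)y)$. Applying the Jordan identity to $L(e,y)\{x,e,z\}=0$ as well, we obtain, for $a,b\in\widehat N$ and $x,y,z\in\widehat X$,
\begin{gather*}
2\{a,b,x\}=\rho(a)\rho(b^*)x,\qquad2\{a,y,x\}=\Psi(x,\rho(a^*)y),\\
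2\{x,y,z\}=\rho(\Psi(x,y))z+\rho(\Psi(z,y))x.
\end{gather*}
Also $\{a,x,b\}=\{x,a,y\}=0$. Hence $f=0$ as soon as $g=0$ and $h=0$. Expanding $L(a,e)\{a,e,x\}$, $L(x,y)\{e,e,e\}$ and $L(a,e)\{x,y,e\}$ gives
\begin{gather}
\rho(a^2)=\rho(a)^2,\qquad\Psi(x,y)^*=\Psi(y,x),\label{r1}\\
\Psi(\rho(a)x,y)+\Psi(x,\rho(a^*)y)=a\Psi(x,y)+\Psi(x,y)a.\label{r2}
\end{gather}

\emph{Step 2. We have $\Psi(\rho(a)x,y)=a\Psi(x,y)$ for all $a\in N$.} By \eqref{r1}, $g$ is a bounded Jordan derivation from the C$^*$-algebra $N$ into the Banach bimodule $B(X)$. By Johnson's theorem \cite{Jo96} it is a derivation. So $\rho$ is multiplicative, and the elements $a$ satisfying the claim form a closed subalgebra $\mathcal S$ of $N$.

On sesquilinear maps $\Gamma:\widehat X\times\widehat X\to\widehat N$ define
\[
A_a\Gamma=\Gamma(\rho(a)\,\cdot\,,\cdot)-a\Gamma,\qquad B_a\Gamma=\Gamma(\cdot,\rho(a^*)\,\cdot\,)-\Gamma a.
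\]
Then $[A_a,B_b]=0$, $[A_a,A_b]=-A_{[a,b]}$ and $[B_a,B_b]=B_{[a,b]}$. By \eqref{r2}, $(A_a+B_a)\Psi=0$ for all $a$. Taking a commutator gives $(B_{[a,b]}-A_{[a,b]})\Psi=0$, and hence $A_{[a,b]}\Psi=0$. Thus $\mathcal S$ contains all commutators.

Suppose that $N_k$ is not commutative, for $k$ in a member of $\U$. Then the unit of $N$ is a sum of orthogonal projections $q_1,q_2,q_3$, with partial isometries $v_i\in N$ such that $v_iv_i^*=q_i$ and $v_iq_i=0$. The elements $q_iaq_j$ $(i\ne j)$, $q_iav_i$ and $v_i^*$ are commutators, and $q_iaq_i=(q_iav_i)v_i^*$. So $\mathcal S=N$.

Otherwise $N$ is commutative, and is the closed span of its projections. Let $q$ be a projection, and let $\rho(q)x=ix$ and $\rho(q)y=jy$ with $i,j\in\{0,1\}$. By \eqref{r2}, $(i+j-2q)\Psi(x,y)=0$. In each of the four cases this gives $i\Psi(x,y)=q\Psi(x,y)$. Hence $q\in\mathcal S$, and again $\mathcal S=N$.

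\emph{Step 3. The primitive.} Step 2 and \eqref{r1} give
\begin{equation}\label{r3}
h(x,by)-h(x,y)b^*=-x\,(g(b)y)^*\qquad(b\in N,\ x,y\in X).
\end{equation}
Let $P_k$ be given by Lemma \ref{module} for $N_k$ and $X_k$. By self-duality there are uniformly bounded linear operators $S_k$ on $X_k$ such that $P_k(h_k(\cdot,y))$ is the map $x\mapsto x(S_ky)^*$. Put $h_k'(\cdot,y)=(I-P_k)h_k(\cdot,y)$.

The right side of \eqref{r3} is a module map in $x$, and $I-P_k$ annihilates module maps. As $P_k$ commutes with right multiplication, we obtain
\[
h_k'(x,by)-h_k'(x,y)b^*=o(1),
\]
uniformly on unit balls. So the linear maps $\varphi_{k,x}(y)=h_k'(x,y)^*$ satisfy $\df(\varphi_{k,x})\le o(1)\|x\|$. They are therefore within $o(1)\|x\|$ of $P_k\varphi_{k,x}$. By self-duality, the latter map is $y\mapsto y(S_k'x)^*$, where the $S_k'$ are linear and uniformly bounded. In the ultraproduct this reads
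\[
h(x,y)=x(Sy)^*+(S'x)y^*.
\]
Since $h(x,y)=h(y,x)^*$, the internal operator $T=\frac12(S+S')$ satisfies $h(x,y)=(Tx)y^*+x(Ty)^*$.

Extend $T$ by $0$ on $N$. The cocycle $f-dT$ has the same normalization as $f$, vanishes on $N^3$, and has $h=0$. By \eqref{r3}, it also has $g=0$. Thus $f=dT$, and Lemma \ref{criterion} finishes the proof.
\end{proof}

We can now solve Problem \ref{p1}.

\begin{theorem}\label{main}
There is an absolute constant $K$ such that, for every JBW$^*$-triple $W$ and every $f\in C^2(W)$, some bounded linear operator $T$ on $W$ satisfies
\[
\|T\|\le K\|f\|\qquad\hbox{and}\qquad\|f-dT\|\le K\|df\|.
\]
In particular, every cocycle on a JBW$^*$-triple is a coboundary.
\end{theorem}

\begin{proof}
By Corollary \ref{sums}, it is enough to treat the summands in Theorem \ref{structure}.

The triple $eM$ splits along the central projections of $eMe$ into triples covered by Proposition \ref{rect}. This includes $A\overline\otimes B(H,H')$, where transposition allows us to assume that $\dim H'\le\dim H$. Spin factors are covered by Proposition \ref{spin}. For the other Cartan factors of finite dimension we use Proposition \ref{finite} and Corollary \ref{sums}.

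Let $C$ be the factor of symmetric or antisymmetric operators on an infinite dimensional space, written as $\mathbb C^4\otimes H$. Then $A\overline\otimes C\cong H_4(D)$ with $D=A\overline\otimes B(H)$. In the symmetric case the involution is $a\mapsto a^t$. In the antisymmetric case it is $a\mapsto j^*a^tj$, where $j$ is a unitary on $H$ with $j^t=-j$, and the isomorphism is right multiplication by $1\otimes j$. So Proposition \ref{hermitian} applies.

Finally, let $H(N,\beta)$ have no part of type I. Two applications of the halving lemma \cite[5.2.14]{HS} give orthogonal projections $q_1,\dots,q_4\in H(N,\beta)$ with sum $1$, and products $w_j$ of symmetries of $H(N,\beta)$ with $w_jq_1w_j^*=q_j$. Since $\beta(w_j)=w_j^*$, the matrix units $e_{ij}=w_iq_1w_j^*$ satisfy $\beta(e_{ij})=e_{ji}$. Hence $H(N,\beta)\cong H_4(q_1Nq_1)$, and Proposition \ref{hermitian} applies again.
\end{proof}

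A \emph{real JBW$^*$-triple} is the set $W^\theta$ of fixed points of a conjugate linear isometric automorphism $\theta$ of period two of a JBW$^*$-triple $W$ (see \cite{IKR,MP}). Its cochains are real trilinear. The theorem on local triple derivations fails for some real triples \cite{FMP}, but Theorem \ref{main} has no such exceptions.

\begin{corollary}\label{real}
Theorem \ref{main} holds for real JBW$^*$-triples.
\end{corollary}

\begin{proof}
A cochain $f$ on $W^\theta$ extends uniquely to a cochain $\tilde f$ on $W$. This extension commutes with $\theta$, and $\|\tilde f\|\le8\|f\|$ and $\|d\tilde f\|\le32\|df\|$. If $T$ satisfies \eqref{star} for $\tilde f$, so does $\frac12(T+\theta T\theta)$, and this operator preserves $W^\theta$.
\end{proof}

A \emph{Jordan cocycle} on a JBW$^*$-algebra $J$ is a bounded symmetric bilinear map $F:J\times J\to J$ such that $x\circ y+\eps F(x,y)$ makes $J\oplus\eps J$ a Jordan algebra.

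\begin{corollary}
Every Jordan cocycle on a JBW$^*$-algebra equals $\partial^\circ T$ for a bounded linear operator $T$.
\end{corollary}

\begin{proof}
Splitting $F$ into real and imaginary parts, we may assume that $F(x^*,y^*)=F(x,y)^*$. Subtract $\partial^\circ(\omega(\cdot)F(1,1))$, where $\omega$ is a state. Then $1$ is an idempotent of $J\oplus\eps J$ which acts as the identity modulo $\eps$, so it is the unit.

The triple product of this Jordan $*$-algebra is $m+\eps f$, where $f$ is a cocycle with $f(x,1,y)=F(x,y)$. By Theorem \ref{main}, $f=dT$. Since $f(1,1,1)=0$, we have $(T1)^*=-T1$. Subtracting the derivation $\delta(\frac12T1,1)$, we arrange that $T1=0$. Then $F=dT(\cdot,1,\cdot)=\partial^\circ T$.
\end{proof}

Our arguments need a predual, and they leave the following question open.

\begin{problem}
Is every cocycle on a JB$^*$-triple $E$ the coboundary of a bounded operator from $E$ into $E^{**}$?
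\end{problem}

\section{Rigidity and local triple derivations}

The second estimate in Theorem \ref{main} allows us to pass from infinitesimal deformations to actual ones. This solves Problem \ref{p2}.

\begin{theorem}\label{rigid}
There are absolute constants $\eta_0,K_1>0$ with the following property. Let $W$ be a real or complex JBW$^*$-triple, and let $\mu\in C^2(W)$ satisfy the Jordan identity and $\|\mu-m\|\le\eta_0$. Then there is an invertible operator $U$ on $W$ such that $\|U-I\|\le K_1\|\mu-m\|$ and
\[
U\mu(x,y,z)=\{Ux,Uy,Uz\}\qquad(x,y,z\in W).
\]
\end{theorem}

\begin{proof}
Put $f=\mu-m$. By \eqref{d2}, $\|df\|=\|\mathcal J(f)\|\le4\|f\|^2$. Choose $T$ as in \eqref{star}, and let $V=I+T$. The product $\mu'(x,y,z)=V\mu(V^{-1}x,V^{-1}y,V^{-1}z)$ satisfies the Jordan identity. Expanding it gives
\[
\mu'-m=f-dT+O(\|f\|^2)=O(\|f\|^2),
\]
with absolute constants. So $\|\mu'-m\|\le\frac12\|\mu-m\|$ if $\eta_0$ is small. Iterating, we obtain operators $V_n$ with $\|V_n-I\|\le2^{1-n}K\|\mu-m\|$. The products $V_n\cdots V_1$ converge to the required operator.
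\end{proof}

The next result solves Problem \ref{p3}.

\begin{theorem}\label{AC}
For every $\gamma>0$ there is $\eta>0$ with the following property. Let $E$ be a JB$^*$-triple, $W$ a JBW$^*$-triple, and $S:E\to W$ a linear bijection with $\|S\|,\|S^{-1}\|\le1+\eta$. Then there is a surjective linear isometry $S_0:E\to W$ with $\|S-S_0\|\le\gamma$.
\end{theorem}

\begin{proof}
Let $\mu_S(x,y,z)=S\{S^{-1}x,S^{-1}y,S^{-1}z\}$. We claim that $\|\mu_S-m\|\to0$ as $\eta\to0$, uniformly in $E$, $W$ and $S$. Otherwise an ultraproduct of counterexamples would be a surjective linear isometry between JB$^*$-triples which does not preserve the product. For small $\eta$, Theorem \ref{rigid} provides $U$ close to $I$ such that $S_0=US$ is a triple isomorphism, and hence an isometry.
\end{proof}

\begin{corollary}
There is an absolute constant $\eta>0$ such that the following statements hold.
\begin{enumerate}[$(a)$]
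\item Two JB$^*$-triples at Banach--Mazur distance less than $1+\eta$ have isometric duals. If one of them is a dual space, they are themselves isometric.
\item Let $B$ be the open unit ball of a JBW$^*$-triple $W$. Every bounded symmetric domain $\Omega$ with $B\subseteq\Omega\subseteq(1+\eta)B$ is biholomorphic to $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $(a)$, apply Theorem \ref{AC} to the biduals, which are JBW$^*$-triples \cite{Di}, and use the uniqueness of preduals. The second assertion is Theorem \ref{AC} itself.

For $(b)$, Kaup's theorem \cite{Ka} gives a biholomorphic map $\Phi$ from $\Omega$ onto the open unit ball of a JB$^*$-triple $E$, with $\Phi(0)=0$. By the Cauchy inequalities, $\|\Phi'(0)\|\le1$ and $\|\Phi'(0)^{-1}\|\le1+\eta$. Hence $E$ is isometric to $W$.
\end{proof}

We end by returning to degree one. Let $\operatorname{Der}(W)$ be the set of triple derivations on $W$. For a bounded linear operator $T$ on $W$ put
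\[
\alpha(T)=\sup_{\|x\|\le1}\dist\big(Tx,\{\delta x:\delta\in\operatorname{Der}(W)\}\big).
\]
A bounded local triple derivation has $\alpha(T)=0$. So the following estimate is a quantitative form of the theorem of \cite{Mac,BFP} for dual spaces.

\begin{corollary}
There is an absolute constant $K_2$ such that
\[
\dist(T,\operatorname{Der}(W))\le K_2\,\alpha(T)
\]
for every bounded linear operator $T$ on a complex JBW$^*$-triple $W$.
\end{corollary}

\begin{proof}
Put $f=dT$. For a tripotent $e$ and any $\delta\in\operatorname{Der}(W)$ we have
\[
f(e,e,e)=(2L(e,e)+Q(e)-I)(Te-\delta e).
\]
Hence $\|f(e,e,e)\|\le4\alpha(T)$. Let $c_1,c_2,c_3$ be orthogonal tripotents. Apply this bound to the tripotents $\sum\zeta_jc_j$, where each $\zeta_j$ is zero or unimodular, and take Fourier coefficients in the $\zeta_j$. We obtain $\|f(c_i,c_j,c_l)\|\le4\alpha(T)$ for all $i,j,l$.

The elements $x=\sum\lambda_je_j$, with finitely many orthogonal tripotents $e_j$ and $0\le\lambda_j\le1$, are norm dense in the unit ball. Such an $x$ equals $\int_0^1u_t\,dt$, where $u_t=\sum_{\lambda_j>t}e_j$. Any three of the $u_t$ are sums of members of one orthogonal family $c_1,c_2,c_3$. Therefore $\|f(x,x,x)\|\le108\,\alpha(T)$, and \eqref{polar} bounds $\|f\|$ by an absolute multiple of $\alpha(T)$.

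By Theorem \ref{main}, $f=dT'$ with $\|T'\|\le K\|f\|$. The operator $T-T'$ is a triple derivation.
\end{proof}

\end{document}
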